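\documentclass[11pt]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\pP}{\mathbb{P}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\crr}{\operatorname{cr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}

\title[The $q$-cross-ratio of almost all quadruples]{The $q$-deformed cross-ratio:\\ a complete invariant of almost all quadruples}
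\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ovsienko's $q$-cross-ratio of four rational points is invariant under $\mathrm{PSL}(2,\mathbb Z)$ and the Klein four-group, and it can take the same value on infinitely many orbits. We prove that this behavior is exceptional. For every rational quadruple outside a set of density zero, the $q$-cross-ratio distinguishes its orbit from all other orbits, of any height. The same holds for almost every real quadruple, with $\mathrm{PGL}(2,\mathbb Z)$ in place of $\mathrm{PSL}(2,\mathbb Z)$. Both statements follow from a rigidity theorem for arbitrary rational expressions in $q$-deformed numbers. It also shows that a sum of $n$ $q$-rationals almost always determines its terms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The $q$-deformation $x\mapsto[x]_q$ of Morier-Genoud and Ovsienko~\cite{MGO1,MGO2} turns a rational number into a rational function of $q$, and a real number into a Laurent series. It commutes with the modular group, but not with addition or multiplication. Leclere and Morier-Genoud~\cite{LMG} asked how algebraic operations behave under this deformation.

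We show that they almost never lose information. The classical value of an expression in $n$ numbers is a single number. Its $q$-deformed value almost always remembers all $n$ arguments, up to the modular symmetries of the expression. Our main example is the cross-ratio, for which this settles the separation problem outside a set of density zero.

\subsection*{The $q$-cross-ratio.}
A quadruple always consists of four distinct ordered points. Ovsienko~\cite{Ovs} defined
\[
\crr_q(x_1,x_2;x_3,x_4)=
\frac{([x_1]_q-[x_3]_q)([x_2]_q-[x_4]_q)}{([x_1]_q-[x_4]_q)([x_2]_q-[x_3]_q)}.
\]
This function is invariant under $\PSL(2,\Z)$ and under the Klein four-group $V_4$ of permutations of the points. On rational quadruples, a matrix of determinant $-1$ changes it into $\crr_{q^{-1}}$.

Ovsienko showed that $\crr_q$ is not a complete invariant: the quadruples $(-k,-1/k;1,-1)$, $k\ge2$, lie in different orbits and all give the value $-q$. He asked for a direct complete invariant for $\PGL(2,\Z)\times V_4$ that does not single out three of the points.

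\subsection*{Separation of orbits.}
The height of a reduced fraction $a/b$ is $\max(|a|,|b|)$. The number of $n$-tuples of fractions of height at most $B$ is of order $B^{2n}$. A property holds for \emph{almost every rational $n$-tuple} if it fails for only $o(B^{2n})$ of them. For real tuples, ``almost every'' refers to Lebesgue measure.

\begin{thm}\label{RatThm}
For almost every rational quadruple $X$, the rational quadruples $Y$ with $\crr_q(Y)=\crr_q(X)$ are exactly those in the orbit of $X$ under $\PSL(2,\Z)\times V_4$.
\end{thm}

There is no restriction on the height of $Y$. It follows that the unordered pair $\{\crr_q,\crr_{q^{-1}}\}$ determines the $\PGL(2,\Z)\times V_4$-orbit of almost every rational quadruple. Outside a set of density zero, it is therefore an invariant of the kind sought in~\cite{Ovs}.

For real points, $\crr_q$ is a formal Laurent series.

\begin{thm}\label{RealThm}
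For almost every real quadruple $X$, the real quadruples $Y$ with $\crr_q(Y)=\crr_q(X)$ are exactly those in the orbit of $X$ under $\PGL(2,\Z)\times V_4$.
\end{thm}

The exceptions to Theorem~\ref{RatThm} cannot be confined to a hypersurface.

\begin{prop}\label{DenseProp}
The rational quadruples that share their $q$-cross-ratio with infinitely many other orbits of $\PGL(2,\Z)\times V_4$ are dense in $\pP^1(\R)^4$.
\end{prop}

\subsection*{Rigidity of algebraic operations.}
Jouteur~\cite{Jou} extended the $q$-deformed modular action to a homomorphism $\gamma\mapsto\gamma_q$ from $\PGL(2,\Z)$ to $\PGL(2,\Q(q))$ such that $[\gamma x]_q=\gamma_q[x]_q$ for irrational $x$. An element $\sigma$ of $\PGL(2,\Z)^n\rtimes\mathfrak S_n$ thus acts on $n$-tuples of points, and it defines a substitution $\sigma_q$ of $n$ variables $z=(z_1,\ldots,z_n)$.

For $G\in\C(q)(z)$ and $Y\in\R^n$, we abbreviate $G([y_1]_q,\ldots,[y_n]_q)$ to $G[Y]$. We call $Y$ \emph{regular} for $G$ if $G=G_1/G_2$ with $G_1\in\C(q)[z]$, $G_2\in\C[q,z]$, and $G_2(1,Y)\ne0$. If $G$ is a polynomial in $z$, every point is regular.

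\begin{thm}\label{MainThm}
Let $F,G\in\C(q)(z_1,\ldots,z_n)$, and assume that $F$ depends on each $z_i$.

\textup{(i)} For almost every $X\in\R^n$, every regular $Y\in\R^n$ with $F[X]=G[Y]$ is of the form $Y=\sigma X$, where $\sigma\in\PGL(2,\Z)^n\rtimes\mathfrak S_n$ satisfies the identity $F=G\circ\sigma_q$.

\textup{(ii)} Let $\cK\subset\R^n$ be a compact set of regular points of $G$. For almost every $X\in\Q^n$, every rational $Y\in\cK$ with $F[X]=G[Y]$ is of this form, with $\sigma\in\PSL(2,\Z)^n\rtimes\mathfrak S_n$.
\end{thm}

\begin{cor}\label{SumCor}
For almost every $X\in\Q^n$, the function $[x_1]_q+\cdots+[x_n]_q$ can be written as a sum of at most $n$ $q$-rationals in only one way, up to the order of the terms.
\end{cor}

\subsection*{The idea of the proof.}
Changing a distant digit in the continued fraction of $x$ changes $[x]_q$ by a series that depends on all the preceding digits. For independent random numbers, these series are too different to cancel one another. This makes $F$ locally injective at a typical point.

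The main difficulty is that the second solution $Y$ is arbitrary. We overcome it by specializing $q$ to real values that tend to $1$ as the scale decreases. A volume comparison at these values shows that $Y$ is typical as soon as $X$ is. We can then differentiate $Y$ with respect to one coordinate $x_i$. A nonzero derivative forces some coordinate of $Y$ to copy the digits of $x_i$.

\subsection*{Comparison to the existing literature.}
In~\cite{Ovs}, the $q$-cross-ratio is shown to determine the fourth point when the other three are fixed, and its Taylor coefficients at $q=1$ are shown to be algebraically independent. Injectivity of $x\mapsto[x]_q$ is proved in~\cite{Jou}, and injectivity modulo every integer $m\ge2$ in~\cite{Eti}. Algebraic relations for particular $q$-irrationals are found in~\cite{LMG,OU,Jou}. We know of no earlier result that recovers several generic arguments from one value.

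Our description of the set of all $q$-numbers follows~\cite{BBL,Eti}; for its interpretation as a limit set, see~\cite{Elz}. General theorems on almost sure injectivity, such as those in~\cite{BGS}, concern a typical map, whereas our map is prescribed. Magnifying a correspondence near a density point is a classical device in the rigidity theory of Cantor sets; compare~\cite{CP}.

\subsection*{Organization.}
Section~\ref{BackSec} collects estimates on $q$-numbers. Section~\ref{ExSec} proves Proposition~\ref{DenseProp}. Section~\ref{ProbSec} contains the probabilistic estimates, and Section~\ref{TypSec} transfers them from $X$ to $Y$. The theorems are proved in Section~\ref{ProofSec}. Section~\ref{QSec} lists open questions.

Throughout, $\ord$ is the order of a series in $q$, and $\kappa=1/1000$. The constants $C$ and $c$ in estimates are positive and may change from line to line.

\section{Background on $q$-numbers}\label{BackSec}

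\subsection{Words and the Cantor line}
The maps $x+1$, $x/(x+1)$, and $1/x$ are deformed into
\[
R=\begin{pmatrix}q&1\\0&1\end{pmatrix},\qquad
L=\begin{pmatrix}q&0\\q&1\end{pmatrix},\qquad
J=\begin{pmatrix}q-1&1\\q&1-q\end{pmatrix}.
\]
They satisfy $JR=LJ$ and $JL=RJ$. We identify a finite word $W$ in $L,R$ with the corresponding product of matrices, acting by fractional-linear transformations. Its length is $|W|$. A \emph{run} is a maximal block of equal letters, and $N(W)$ is the number of runs. The prefix of length $l$ of an infinite word $x$ is denoted by $x|l$.

The maps $L$ and $R$ send $\Z[[q]]$ into $q\Z[[q]]$ and $1+q\Z[[q]]$, respectively, and they raise the order of a difference by one. Hence $[x]_q=\lim_l(x|l)(0)$ exists, and $\ord([x]_q-[x']_q)$ is the length of the longest common prefix of $x$ and $x'$.

Let $\Omega$ be the set of infinite words beginning with $L$. The word $L^{a_1}R^{a_2}L^{a_3}\cdots$ represents the irrational number $[0;a_1,a_2,\ldots]$, and the limit above is its $q$-deformation. Words ending in $L^\infty$ give the usual, or right, $q$-rationals. Words ending in $R^\infty$ give the left ones~\cite{BBL}. We identify a rational number with its right version.

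The \emph{Cantor line} $\Lambda\subset\pP^1(\C((q)))$ is the set of all $q$-numbers, left rationals included. It consists of the integer translates of $\Omega$, which are open in $\Lambda$, and the two versions $\infty$ and $1/(1-q)$ of infinity. It is compact, and it is the space of ends of the tree dual to the Farey tessellation. The projection $\Lambda\to\pP^1(\R)$ is continuous and at most two-to-one. Jouteur's action preserves $\Lambda$ and lifts the classical action, and elements of determinant $-1$ exchange left and right rationals~\cite{Jou}.

Two points of $\Lambda$ are \emph{equivalent} if they lie in one $\PGL(2,\Z)$-orbit. This is the case if their words have a common tail, possibly after exchanging $L$ and $R$ in one of them.

\subsection{Formal estimates}
Let $(c,d)$ be the bottom row of $W$. Then
\begin{equation}\label{RowEq}
(c,d)L=(q(c+d),d),\qquad (c,d)R=(qc,c+d).
\end{equation}
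Put
\[
s_W=c+d,\qquad \rho_W=c/d,\qquad \beta_W=s_W^{-2},\qquad w_W=q^{|W|}\beta_W,\qquad b_W=s_W(1).
\]
Since $\det W=q^{|W|}$, we have
\begin{equation}\label{DiffEq}
W(z')-W(z)=w_W\,\frac{(1+\rho_W)^2(z'-z)}{(1+\rho_Wz')(1+\rho_Wz)}.
\end{equation}
For a concatenation of two words,
\begin{equation}\label{RatioEq}
\frac{s_{WW'}}{s_W}=\frac{(\rho_W,1)\,W'\,(1,1)^t}{1+\rho_W}.
\end{equation}

Call a subset of $\C[[q]]$ \emph{small} if it has at most $C^k$ residues modulo $q^k$, for some $C$ and all $k\ge1$. Products of small sets are small, and so is the set of inverses of a small set of units.

By~\eqref{RowEq}, the series $\rho_W$ is divisible by $q$, and its residue modulo $q^k$ depends only on the last $k$ letters of $W$. Let $\cU$ be the set of all values of the fraction in~\eqref{DiffEq}, where $W$ is any word and $z,z'$ are values of infinite words. Then $\cU$ is small, and
\begin{equation}\label{UEq}
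[x']_q-[x]_q\in q^{|W|}\beta_W\,\cU\qquad\text{if $x$ and $x'$ begin with $W$.}
\end{equation}
By~\eqref{RatioEq}, the following set is also small:
\[
\Theta=\Bigl\{\frac{\beta_{WW'}}{\beta_W}\cdot\frac{u}{u'}\ :\ W'=L^a\text{ or }R^a,\ a\ge0,\ \text{$u,u'\in\cU$ units}\Bigr\}.
\]

By~\eqref{RowEq}, the constant term of $s_W$ is $1$, and its coefficient of $q$ is the number of runs of the letter $L$. If $W$ is the longest common prefix of $x$ and $x'$, it follows that
\begin{equation}\label{TwoEq}
[x']_q-[x]_q=\pm q^{|W|}\bigl(1-(N(W)+O(1))\,q+\cdots\bigr).
\end{equation}
The sign is $+$ exactly when the next letter of $x$ is $L$, and the $O(1)$ is absolute.

\subsection{Real values of the parameter}
For $0\le q<1$, let $I=[0,1/(1-q)]$. Then $L(I)=[0,q]$ and $R(I)=[1,1/(1-q)]$, and both maps have derivative at most $q$ on $I$. They remain contractions of a complex neighborhood of $I$ after a small complex perturbation of $q$. Hence the series $[x]_q$ continues analytically along $[0,1)$, as was shown in~\cite{Eti}. For each $0<q<1$, the value $[x]_q$ increases with $x$ and lies in $W(I)$ for every prefix $W$ of $x$.

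\begin{lem}\label{RealLem}
Let $1/2\le q<1$. If $x,x'$ begin with $W$, then $|[x']_q-[x]_q|\le(1-q)^{-3}w_W$. If $W$ is their longest common prefix, then $|[x']_q-[x]_q|\ge(1-q)w_W$. Moreover,
\begin{equation}\label{wEq}
q^{|W|}b_W^{-2}\le w_W\le\min\bigl(q^{|W|},\tfrac43b_W^{-2}\bigr).
\end{equation}
\end{lem}

\begin{proof}
Induction gives $0\le\rho_W\le q/(1-q)$. The first two claims follow by applying~\eqref{DiffEq} to the endpoints of $I$ and of the gap $[q,1]$.

Since $1\le s_W(q)\le b_W$, it remains to prove $w_W\le\frac43b_W^{-2}$. On the generators one checks that $q^{|W|}W|_{q\to1/q}$ is obtained from $JWJ^{-1}$ by exchanging the two rows and the two columns. Therefore
\[
q^{|W|}s_W(1/q)=\frac{(q-1,1)\,W\,(q,1)^t}{1-q+q^2}\le\frac43\,s_W(q).
\]
The Cauchy--Schwarz inequality gives $b_W^2\le s_W(q)s_W(1/q)$, which finishes the proof.
\end{proof}

\begin{lem}\label{RunLem}
Let the length $a$ of a run of $W$, other than the first and the last, vary.

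\textup{(i)} Replacing $a$ by a larger integer adds $q^{a+1}+O(q^{a+2})$ to $s_W$.

\textup{(ii)} For $1/2\le q\le1$, one has $s_W=A\,([a]_q+O(1))$, where $A>0$ does not depend on $a$ and the $O(1)$ is absolute.
\end{lem}

\begin{proof}
Let $W'$ and $W''$ be the words before and after the run. Let $(c,d)$ be the bottom row of $W'$, and put $(u,v)^t=W''(1,1)^t$. Then
\[
s_W=A\,[a]_q+cu\,q^a+dv,
\]
where $A=cv$ for a run $R^a$ and $A=qdu$ for a run $L^a$. The two letters adjacent to the run are opposite to its letter. This gives $A=q+O(q^2)$ and $cu=O(q^2)$ in both cases, which proves (i). For real $q$, it gives $c\ge qd$, $u\le v$ in the first case and $c\le d$, $v\le u$ in the second. This proves (ii).
\end{proof}

\subsection{Lebesgue measure}
We denote Lebesgue measure on $\Omega$ and on $\Omega^n$ by $\mu$. A finite word $W$ beginning with $L$ defines a cylinder in $\Omega$. At $q=1$, this is an interval of length $\mu(W)=1/(cd)$, and $1/|W|\le c/d\le|W|$. If $a_k$ are the lengths of the runs of $W$, then
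\begin{equation}\label{MuEq}
4b_W^{-2}\le\mu(W)\le4|W|\,b_W^{-2},
\qquad
2^{N(W)/2}\le b_W\le\prod_k(a_k+1)\le2^{|W|}.
\end{equation}
A \emph{box} is a product of $n$ cylinders. It has \emph{depth} $l$ if all $n$ words have length $l$.

We use three classical facts about the partial quotients of a random number; see~\cite{IK}. The probability of prescribed values $a_1,\ldots,a_N$ is within a factor $2$ of $b_W^{-2}$, where $W$ is the word with these runs. The conditional probability of $a_k=a$, given the earlier quotients, is within a constant factor of $a^{-2}$. Finally, the ergodic theorem gives $\sum_{k\le N}a_k^\alpha=O(N)$ almost surely for every $0<\alpha<1$. Consequently, for almost every $x$,
\begin{equation}\label{TypEq}
|W|\le N(W)^{1+\kappa/4}\qquad\text{for all long prefixes $W$ of $x$.}
\end{equation}

\section{Examples of infinite fibers}\label{ExSec}

\begin{proof}[Proof of Proposition~\ref{DenseProp}]
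Let $\gamma\in\PSL(2,\Z)$ be an involution exchanging two rational points $a$ and $b$, and let $A\in\PSL(2,\Z)$ be hyperbolic. Consider
\[
X_k=(a,\,b;\,A^ka,\,\gamma A^{-k}b).
\]
Choose a projective coordinate $\zeta$ over $\Q(q)$ in which $[a]_q=0$ and $[b]_q=\infty$. Then $\gamma_q(\zeta)=\lambda/\zeta$ for some $\lambda\in\Q(q)$. If $A_q^k$ has entries $m_{ij}$, the last two points of $X_k$ become $m_{12}/m_{22}$ and $-\lambda m_{21}/m_{22}$. Hence
\[
\crr_q(X_k)=-\frac{m_{12}}{\lambda\,m_{21}}.
\]
This does not depend on $k$, because $A_q^k$ is a linear combination of $A_q$ and the identity. The determinant of the primitive integer lifts of $a$ and $A^ka$ is unbounded, so the $X_k$ fall into infinitely many orbits.

Now fix a real quadruple $X$. Choose $a$ close to $x_1$, and choose $\gamma$ whose fixed point in the upper half-plane is close to $x_2$. Then $b=\gamma a$ is close to $x_2$. Pairs of fixed points of hyperbolic elements are dense in $\pP^1(\R)^2$, so we can choose $A$ with attracting point close to $x_3$ and repelling point close to $\gamma x_4$. For large $k$, the quadruple $X_k$ is close to $X$.
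\end{proof}

\begin{ex}
Take $a=0$, $b=\infty$, $\gamma(x)=-1/x$, and $A(x)=(3x+2)/(x+1)$. We obtain
\[
\frac{[2]_q}{[1]_q}=\frac{[8/3]_q}{[4/3]_q}=\frac{[30/11]_q}{[15/11]_q}=\cdots=1+q.
\]
\end{ex}

\section{Random $q$-continued fractions}\label{ProbSec}

Let $x=[0;a_1,a_2,\ldots]$ be random, and let $W_{N,a}$ be the word with runs $a_1,\ldots,a_{N-1},a$. Every prefix of $x$ has this form. We show that $s_{W_{N,a}}$ is widely spread, both as a power series and as a function of a real variable near $1$.

\subsection{Two estimates of concentration}
Let $\nu_M$ be the probability distribution on the integers $a\in[M,2M)$ with weights proportional to $a^{-2}$.

\begin{lem}\label{SampleLem}
There is an absolute constant $C$ with the following property. Let $M\ge C$, $r\ge1$, and $N\ge CrM$. With probability at least $1-e^{-r}$, there are at least $r$ indices $1<k<N$ with $M\le a_k<2M$. Let $\mathcal I$ consist of the first $r$ of them. Given $\mathcal I$ and the other $a_k$ with $k\le N$, the law of $(a_k)_{k\in\mathcal I}$ is at most $Ce^{Cr/M}\nu_M^{\otimes r}$.
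\end{lem}

\begin{proof}
Each index qualifies with conditional probability at least $c/M$, so the first claim follows from Chernoff's bound. Let $W$ have runs $a_1,\ldots,a_N$. Applying Lemma~\ref{RunLem}(ii) at $q=1$ to one index at a time, we see that $b_W$ is proportional to $\prod_{k\in\mathcal I}a_k$, up to a factor $e^{O(r/M)}$. This gives the second claim.
\end{proof}

\begin{lem}\label{FormalConc}
Let $K$ be large, $N\ge K^4$, and $a\ge1$. The probability that $s_{W_{N,a}}$ has a prescribed residue modulo $q^K$ is at most $\exp(-cK\log K)$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{SampleLem} with $M=\lfloor K/2\rfloor$ and $r=M^2$. At the cost of a factor $e^{O(K)}$ and an error $e^{-r}$, we may assume that the $a_k$ with $k\in\mathcal I$ are independent with law $\nu_M$, and that the other runs are fixed.

For $M\le j\le3M/2$, let $\mathcal F_j$ be the information given by the numbers $\min(a_k,j)$, $k\in\mathcal I$. It determines the number $n_j$ of indices $k\in\mathcal I$ with $a_k\ge j$. By Lemma~\ref{RunLem}(i), the coefficient of $q^{j+1}$ in $s_{W_{N,a}}$ equals $n_{j+1}$ plus a quantity determined by $\mathcal F_j$.

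Given $\mathcal F_j$, the difference $n_j-n_{j+1}$ is binomial, with $n_j$ trials and success probability of order $1/M$. If $n_j\ge cM^2$, each of its values has probability at most $CM^{-1/2}$. For a suitable $c$, the condition $n_j\ge cM^2$ holds for all $j\le3M/2$, except with probability exponentially small in $M^2$. Revealing the $\mathcal F_j$ in order, we obtain the bound $e^{-cM^2}+(CM^{-1/2})^{M/2}$.
\end{proof}

For positive integers $m,t$, put
\[
q_{m,t}=\exp\bigl(-t/\lfloor m^{1-\kappa}\rfloor\bigr).
\]

\begin{lem}\label{RealConc}
Fix distinct positive integers $t_1,\ldots,t_p$. Let $m$ be large, $N\ge m^{1-\kappa/2}$, and $a\ge1$. The probability that the vector $\bigl(\log w_{W_{N,a}}(q_{m,t_i})\bigr)_{i\le p}$ lies in a prescribed cube of side $2\log^2m$ is at most $m^{-\kappa p/10}$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{SampleLem} with $M=\lfloor m^{1-\kappa}\rfloor$ and $r=\lfloor m^{\kappa/4}\rfloor$. Passing to independent variables now costs a bounded factor and an error $e^{-r}$. For $k\in\mathcal I$ and $q=q_{m,t_i}$, the number $[a_k]_q$ is of order $M$. By Lemma~\ref{RunLem}(ii), our vector differs by $O(r/M)=O(1)$ from a fixed translate of
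\[
S=-2\sum_{k\in\mathcal I}\Bigl(\log\sinh\frac{t_ia_k}{2M}\Bigr)_{i\le p}.
\]

The summands are independent and uniformly bounded. As $M\to\infty$, the law of $a_k/M$ tends to the law with density $2\xi^{-2}$ on $[1,2]$. The functions $1$ and $\log\sinh(t_i\xi/2)$ are linearly independent, as one sees from the complex poles of their derivatives. The covariance matrix of a summand is therefore uniformly positive definite. Hence the characteristic function of $S$ satisfies $|\varphi(\theta)|\le e^{-cr|\theta|^2}$ for $|\theta|\le c$.

Esseen's inequality~\cite{Ess} bounds the probability of a cube of side $D$ by a constant times $D^p\int_{|\theta|\le1/D}|\varphi(\theta)|\,d\theta$. For $D=O(\log^2m)$, this is $O\bigl((r^{-1/2}\log^2m)^p\bigr)$, which suffices.
\end{proof}

\subsection{Cancellations}
Fix a small set $\cC$, and put
\[
K(l)=\lfloor l^{1/40}\rfloor.
\]
We say that $Y\in\Omega^n$ \emph{cancels at level $l$} if there are an integer $l'\in[\sqrt l,l]$ and elements $r_j,r_j'\in\cC$ such that the series
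\begin{equation}\label{TauEq}
\tau_j=r_j\,\beta_{y_j|l}+r'_j\,\beta_{y_j|l'},\qquad 1\le j\le n,
\end{equation}
satisfy
\[
k:=\min_j\ord\tau_j\le10K(l),\qquad \ord(\tau_1+\cdots+\tau_n)\ge k+K(l).
\]
A finite word is \emph{rich} if $N(W)\ge|W|^{1/4}$. Let $\mathcal B_l$ be the set of $Y$ that cancel at level $l$ and whose prefixes $y_j|l'$, for $\sqrt l\le l'\le l$, are all rich. It is a union of boxes of depth $l$.

\begin{prop}\label{CancelProp}
For large $l$, one has $\mu(\mathcal B_l)\le e^{-K(l)}$.
\end{prop}

\begin{proof}
Write $K=K(l)$. Fix $l'$ and an index $j$ with $\ord\tau_j=k$, and put $W=y_j|l'$. Fix also the residues modulo $q^{11K}$ of $\rho_W$ and of all $r_i,r'_i$. There are $l\,e^{O(K)}$ choices.

At $q=1$, write $y_j=W(t)$, where $t\in(0,\infty)$ encodes the remaining letters. Given $W$, the variable $t$ has density $\rho/(1+\rho t)^2\le l/(1+t)^2$, where $\rho=\rho_W(1)$. At the cost of a factor $l$, we may therefore treat $t$ as independent of $W$. Fix $t$ and the coordinates $y_i$ with $i\ne j$.

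By~\eqref{RatioEq}, the series $\tau_j/\beta_W$ is now known modulo $q^{11K}$, and so are the other $\tau_i$. The congruence $\sum_i\tau_i\equiv0\pmod{q^{k+K}}$ then determines $\beta_W$, and hence $s_W$, modulo $q^K$. Since $W$ is rich, $W=W_{N,a}$ with $K^4\le l^{1/8}\le N\le l$ and $a\le l$. Lemma~\ref{FormalConc} gives
\[
\mu(\mathcal B_l)\le l^4\exp\bigl(O(K)-cK\log K\bigr).\qedhere
\]
\end{proof}

\section{The second solution is typical}\label{TypSec}

\subsection{The local setting}\label{LocSec}
Let $F,G$ be as in Theorem~\ref{MainThm}. We allow left rationals among the coordinates of $Y$; regularity then refers to the image of $Y$ in $\R^n$. After composing $F$ and $G$ with $q$-deformed integer translations of the variables, we may assume that $X,Y\in\Omega^n$.

Almost every $X$, and every regular $Y$, lie in boxes $\bU$ and $\bV$ with the following properties.
\begin{enumerate}
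\item[(a)] The denominator of $F$ and the partial derivatives $\partial_iF$ give nonzero series at every point of $\bU$. So does the denominator of $G$ at every point of $\bV$.
\item[(b)] For all real $q<1$ close to $1$, these denominators do not vanish. For $X,X'\in\bU$ and $Y,Y'\in\bV$,
\begin{gather*}
F[X']-F[X]=\sum_ic_i\,([x_i']_q-[x_i]_q)\quad\text{with}\quad(1-q)^C\le|c_i|\le(1-q)^{-C},\\
|G[Y']-G[Y]|\le(1-q)^{-C}\max_j|[y'_j]_q-[y_j]_q|.
\end{gather*}
\end{enumerate}
Indeed, each of $F,\partial_1F,\ldots,\partial_nF$ is a power of $1-q$ times a quotient of polynomials in $q,z$ that are not divisible by $1-q$. For almost every $X$, none of these polynomials vanishes at $(1,X)$. As $q\to1$, the interval $W(I)$ tends to the classical interval of $W$. For sufficiently small boxes, (b) thus follows by integrating the gradients along a segment. Property (a) follows because the series in question are nonzero near $q=1$.

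There are countably many pairs $\bU,\bV$, and we fix one. We call $Y\in\bV$ a \emph{partner} of $X\in\bU$ if $F[X]=G[Y]$. By analytic continuation, this equality of series also holds for real $q<1$ close to $1$.

By compactness, the series in (a) have bounded order. Multiplying $F$ and $G$ by a common power of $q$, we may assume that all values of their first derivatives on $\bU$ and $\bV$ lie in $\C[[q]]$. These values form a small set $\mathcal D$, since their residues modulo $q^k$ depend on $k+O(1)$ letters of each coordinate. From now on, cancellations refer to the small set
\[
\cC=\mathcal D\cdot\cU\cdot\Theta.
\]
Note that $0\in\cU$ and $1\in\Theta$.

Let $H$ be $F$ on $\bU$, or $G$ on $\bV$. For two distinct points $Y,Y'$ of the box, put $\delta_j=[y'_j]_q-[y_j]_q$ and $l=\min_j\ord\delta_j$. Taylor's formula gives
\begin{equation}\label{TaylorEq}
H[Y']-H[Y]=\sum_j\partial_jH[Y]\,\delta_j+O(q^{2l-C}).
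\end{equation}

\begin{lem}\label{InjLem}
Suppose that all $\partial_jH[Y]$ have order at most $C_1$, that $l$ is large in terms of $C_1$, and that $Y$ does not cancel at level $l$. Then $\ord(H[Y']-H[Y])\le l+2K(l)$.
\end{lem}

\begin{proof}
By~\eqref{UEq}, the series $\tau_j=q^{-l}\partial_jH[Y]\,\delta_j$ have the form~\eqref{TauEq} with $r_j'=0$. Their minimal order is at most $C_1\le K(l)$, so their sum has order less than $2K(l)$. The remainder in~\eqref{TaylorEq} has larger order than the main term.
\end{proof}

\subsection{Separation near $q=1$}
For distinct $X,X'\in\bU$, let $W_i$ be the longest common prefix of $x_i$ and $x_i'$. Indices with $x_i=x'_i$ are omitted. Define the \emph{scale} of the pair by
\[
m(X,X')=\bigl\lceil2\log\min_ib_{W_i}\bigr\rceil.
\]
Put $p=100/\kappa$ and $t_0=n^2p$.

\begin{lem}\label{SepLem}
For almost every $X\in\bU$, there is an $m_0$ with the following property. If $X'\in\bU\setminus\{X\}$ and $m=m(X,X')\ge m_0$, then $\max_i|x_i-x'_i|\le m^3e^{-m}$, and
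\[
|F[X']-F[X]|\ge\exp(-m-m^{3\kappa})\qquad\text{at $q=q_{m,t}$ for some $t\le t_0$.}
\]
\end{lem}

\begin{proof}
We may assume that each $x_i$ satisfies~\eqref{TypEq}. The first inequality then follows from~\eqref{MuEq}.

Call a word \emph{relevant} for $m$ if $m^{1-\kappa/2}\le N(W)\le|W|\le m^{1+\kappa}$. Say that $W,W'$ \emph{tie} at $t$ if
\[
|\log w_W(q_{m,t})-\log w_{W'}(q_{m,t})|\le\log^2m.
\]
Let $i\ne j$. Given $x_j$, it has at most $m^2$ relevant prefixes. A relevant prefix of $x_i$ is one of at most $m^4$ words $W_{N,a}$. By Lemma~\ref{RealConc}, the probability that two such prefixes tie at $p$ values of $t\le t_0$ is $O(m^{6-\kappa p/10})=O(m^{-4})$. By the Borel--Cantelli lemma, we may assume that this never happens for large $m$.

Now take $X'$ as in the statement. By~\eqref{MuEq} and~\eqref{TypEq}, the words $W_i$ with $\log b_{W_i}\le m$ are relevant. Choose $t\le t_0$ at which no two of them tie, and put $q=q_{m,t}$. By~\eqref{wEq}, the word with the smallest $b_{W_i}$ has
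\[
w_{W_i}\ge\exp(-m-2t_0m^{2\kappa}),
\]
while the words with $\log b_{W_i}>m$ have $w_{W_i}\le2e^{-2m}$. Thus the largest $w_{W_i}$ exceeds each of the others by a factor of at least $\exp(\log^2m)$.

By Lemma~\ref{RealLem}, the absolute value of the $i$th term of the sum in (b) is within a factor $m^C$ of $w_{W_i}$. One term therefore dominates the sum, and the second inequality follows.
\end{proof}

\subsection{Comparison of volumes}

\begin{prop}\label{TypProp}
For almost every $X\in\bU$, every partner $Y$ of $X$ has the following properties:
\begin{enumerate}
\item all sufficiently long prefixes of each $y_j$ are rich;
\item $Y$ cancels at only finitely many levels;
\item $\partial_jG[Y]\ne0$ for all $j$.
\end{enumerate}
\end{prop}

\begin{proof}
Up to a null set, $\bU$ is a countable union of sets $E$ of the following kind: Lemma~\ref{SepLem} holds on $E$ with one large value of $m_0$, and $E$ lies in a box so deep that any two of its points have scale at least $m_0$. Fix such a set. For $Z\subset\Omega^n$, let $\pi(Z)$ be the outer measure of the set of $X\in E$ that have a partner in $Z$.

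We claim that, for all large $m$ and every box $Z$ given by words $W_1,\ldots,W_n$,
\begin{equation}\label{VolEq}
\pi(Z)\le\exp(m^{4\kappa})\prod_j\bigl(e^{-m}+\omega_j\bigr),
\qquad
\omega_j=\min\bigl(\mu(W_j),\,e^{-|W_j|/m}\bigr).
\end{equation}

Let $\mathcal Q$ be the set of all $q_{m',t}$ with $m_0\le m'\le m$ and $t\le t_0$, and put $\psi(y)=\sum_{q\in\mathcal Q}[y]_q$. Divide $Z$ into cells according to the values of $\lfloor e^m\psi(y_j)\rfloor$, $1\le j\le n$. Every $q\in\mathcal Q$ is at most $e^{-1/m}$. By Lemma~\ref{RealLem} and~\eqref{MuEq}, the number of cells is therefore at most $\prod_j(2+m^Ce^m\omega_j)$.

Suppose that two distinct points $X,X'\in E$ have partners $Y,Y'$ in the same cell. Each summand of $\psi$ is increasing, so $|[y_j]_q-[y'_j]_q|\le e^{-m}$ for all $q\in\mathcal Q$. By (b), we have $|F[X']-F[X]|\le m^Ce^{-m}$ on $\mathcal Q$. Lemma~\ref{SepLem} then gives $m(X,X')\ge m-2m^{3\kappa}$, and hence
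\[
\max_i|x_i-x_i'|\le m^3\exp(-m+2m^{3\kappa}).
\]
Multiplying the $n$th power of this bound by the number of cells proves~\eqref{VolEq}.

A cylinder of length $l$ has measure at least $e^{-2l}$. Taking $m=2l$ and summing over boxes, we obtain, for large $l$,
\begin{equation}\label{TransferEq}
\pi(Z)\le\exp(l^{5\kappa})\,\mu(Z)\qquad\text{for every union $Z$ of boxes of depth $l$.}
\end{equation}
Each of the three properties now follows from the Borel--Cantelli lemma.

(1) There are at most $\exp(l^{1/4}\log l)$ words of length $l$ that begin with $L$ and are not rich. Use~\eqref{VolEq} with $m=\lfloor\sqrt l\rfloor$, with such a word in position $j$ and the word $L$ in the other positions. Then $\omega_j\le e^{-m}$. The total is at most $C\exp(m^{4\kappa}+l^{1/4}\log l-m)$, which is summable in $l$.

(2) By Proposition~\ref{CancelProp} and~\eqref{TransferEq}, we have $\pi(\mathcal B_l)\le\exp(l^{1/200}-K(l))$. This is summable, and (2) follows from (1).

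(3) If $\partial_jG$ vanished identically, we could replace $y_j$ in any partner by a word ending in $L^\infty$. By (1), almost no $X$ would then have a partner. It is therefore enough to prove the following for a nonzero $P\in\C(q)[z]$: almost no $X\in E$ has a partner with $P[Y]=0$.

Replacing $P$ by its iterated derivatives, we need only consider zeros at which some $\partial_jP$ does not vanish. Take a sufficiently deep box around such a zero. By Taylor's formula, for zeros in this box, $y_j|l$ is determined by the first $l+C$ letters of the other coordinates. By~\eqref{MuEq}, the zeros with $y_j|l$ rich are thus covered by boxes of depth $l+C$ of total measure at most $4l\,2^{-l^{1/4}}$. We conclude by~\eqref{TransferEq} and (1).
\end{proof}

\section{Proofs of the main theorems}\label{ProofSec}

\subsection{Proof of Theorem~\ref{MainThm}(i)}
We keep the setting of Section~\ref{LocSec}.

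\begin{prop}\label{CopyProp}
For almost every $X\in\bU$, every partner $Y$, and every $i$, some coordinate of $Y$ is equivalent to $x_i$.
\end{prop}

\begin{proof}
Suppose that this fails for $i=1$. By Proposition~\ref{TypProp} and countability, there are an integer $l_0$ and a box $\bV'\subset\bV$, on which no $\partial_jG$ vanishes, with the following property. A set of $X$ of positive measure has partners in $\bV'$ that cancel at no level $l\ge l_0$ and have no coordinate equivalent to $x_1$. This set is measurable, being the projection of a Borel set. After subdividing, we may assume that $\bV'$ is so deep that Lemma~\ref{InjLem} applies to any two such partners.

By Fubini's theorem, we can fix $x_2,\ldots,x_n$ so that the set $E$ of corresponding first coordinates has positive measure. For each $x'\in E$, choose one such partner $Y(x')$. Fix an irrational density point $x\in E$ that satisfies~\eqref{TypEq}. Put $Y=Y(x)$, $g_j=\partial_jG[Y]$, and $f=\partial_1F[x,x_2,\ldots,x_n]$.

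\emph{Step 1: variations of $x$.}
Call $l$ \emph{marked} if the $(l+1)$st letter of $x$ is the first or the last of its run. We claim that for every large marked $l$, there is an $x^l\in E$ whose longest common prefix with $x$ has length $l$.

Indeed, suppose that $x$ begins with $WLR$. The intervals $WR$ and $WLL$ are adjacent to the interval $WLR$, and by~\eqref{RowEq} they are at least as long. Since $x$ is a density point, both meet $E$ when $W$ is long. The case $WRL$ is symmetric.

Put
\[
\xi_l=[x^l]_q-[x]_q,\qquad \eta_{j,l}=[y_j(x^l)]_q-[y_j]_q,\qquad \lambda_{j,l}=\eta_{j,l}/\xi_l.
\]
The increment of $F$ has order at least $l$, and it equals the increment of $G$. Lemma~\ref{InjLem} therefore gives
\begin{equation}\label{EtaEq}
\ord\eta_{j,l}\ge l-2K(l).
\end{equation}
Applying~\eqref{TaylorEq} to $F$ and $G$, we obtain, for large marked $l$,
\begin{equation}\label{ChainEq}
\ord\Bigl(\sum_jg_j\lambda_{j,l}-f\Bigr)\ge l/2.
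\end{equation}

\emph{Step 2: the quotients $\lambda_{j,l}$ converge.}
Let $l_1<l_2$ be large consecutive marked integers. Then $x|l_2$ is $x|l_1$ followed by a power of one letter. By~\eqref{UEq},
\[
\theta=q^{l_1-l_2}\xi_{l_2}/\xi_{l_1}\in\Theta,
\]
and by~\eqref{TypEq}, we have $l_2\le(l_1+1)^{1+\kappa}$. Put $K=K(l_2)$, $l=l_2-2K$, and $l'=l_1-2K$. Then $\sqrt l\le l'\le l$ and $K-1\le K(l)\le K$. Consider
\[
\tau_j=q^{-l}\xi_{l_2}\,g_j\,(\lambda_{j,l_2}-\lambda_{j,l_1})
=g_j\,q^{-l}\eta_{j,l_2}-g_j\,\theta\,q^{-l'}\eta_{j,l_1}.
\]
By~\eqref{EtaEq} and~\eqref{UEq}, these series have the form~\eqref{TauEq}. By~\eqref{ChainEq}, their sum has order at least $l_1/2>11K$. Since $Y$ does not cancel at level $l$, every $\tau_j$ has order greater than $10K(l)$. Hence
\[
\ord(\lambda_{j,l_2}-\lambda_{j,l_1})\ge8K-C.
\]
The right-hand side tends to infinity. Thus $\lambda_{j,l}$ converges to some $\lambda_j\in\C((q))$ as $l\to\infty$ through marked values. By~\eqref{ChainEq}, we have $\sum_jg_j\lambda_j=f\ne0$, so $\lambda_j\ne0$ for some $j$.

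\emph{Step 3: $y_j$ copies $x$.}
Let $k=\ord\lambda_j$. For large marked $l$,
\[
\eta_{j,l}=\lambda_j\,\xi_l\,(1+O(q^2)).
\]
Apply~\eqref{TwoEq} to $\eta_{j,l}$ and $\xi_l$. The leading terms show that the leading coefficient of $\lambda_j$ is $\pm1$. If it is $+1$, letter $l+k+1$ of $y_j$ equals letter $l+1$ of $x$ for all large marked $l$. If it is $-1$, these letters are always opposite. The next terms show that
\begin{equation}\label{CountEq}
N\bigl(y_j|(l+k)\bigr)=N(x|l)+O(1).
\end{equation}

The two letters on either side of a change of letter in $x$ both correspond to marked integers. So every sufficiently distant change in $x$ is reproduced in $y_j$, with the shift $k$. By~\eqref{CountEq}, the word $y_j$ has only finitely many other changes. Hence $x$ and $y_j$ have a common tail, up to exchanging $L$ and $R$. They are equivalent, which is a contradiction.
\end{proof}

The coordinates of almost every $X$ are pairwise inequivalent. Proposition~\ref{CopyProp} then matches them bijectively with those of any partner. Thus $Y=\sigma X$ for some $\sigma$ in the countable group $\PGL(2,\Z)^n\rtimes\mathfrak S_n$.

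If $F\ne G\circ\sigma_q$, the equality $F[X]=G[\sigma X]$ is a nontrivial polynomial equation in $[x_1]_q,\ldots,[x_n]_q$. Since $x\mapsto[x]_q$ is injective, Fubini's theorem shows that it holds only on a null set. This proves Theorem~\ref{MainThm}(i), also when $Y$ has left rational coordinates.

\subsection{Proof of Theorem~\ref{MainThm}(ii)}
Let $\mu_B$ be the uniform distribution on the fractions in $[0,1)$ with denominator at most $B$. We use the same notation for its $n$th power. Since Farey fractions are equidistributed, $\mu_B(Z)\to\mu(Z)$ for every box $Z$.

Among fractions of height at most $B$, those with $|x|>A$ form a proportion $O(1/A)$. After integer translations, it is therefore enough to show that the $\mu_B$-measure of the exceptional set tends to zero.

\begin{lem}\label{RatLem}
Let $\bU$ be as in Section~\ref{LocSec}, and let $\varepsilon>0$. There is an $l_0$ such that the following holds for all large $B$ and all rational $X\in\bU$ outside a set of $\mu_B$-measure $\varepsilon$: if $X'$ lies in the same box of depth $l_0$ as $X$, and $F[X']=F[X]$, then $X'=X$.
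\end{lem}

\begin{proof}
Let $(c,d)$ be the bottom row of $W$ at $q=1$. The fractions in the cylinder $W$ are the $W(u/v)$ with $u\ge0$ and $v\ge1$ coprime, and their denominators are $uc+vd$. If $d\le B$, at most $1+B^2/(cd)\le B^2/d^2+B^2/(cd)$ of them have denominator at most $B$. If $d>B$, none does. Hence
\begin{equation}\label{DomEq}
\mu_B(W)\le C(1+c/d)\,\mu(W)\le C|W|\,\mu(W).
\end{equation}

When the last run of $W$ has length one, $c/d\le2$. So, outside a set of $\mu_B$-measure $O(1/A)$, all finite runs satisfy $a_k\le Ak^2$. Fix a large $A$. We also discard the fractions with denominator less than $\sqrt B$.

Write a remaining fraction as $x=WL^\infty$, where $W$ ends with $R$. Its denominator lies between $b_W/2$ and $b_W$. For large $B$, inequalities~\eqref{MuEq} give
\[
(\log B)^{0.9}\le N(W)\le C\log B,
\qquad
|W|\le A\,N(W)^3\le l_B:=\lfloor(\log B)^{3.5}\rfloor.
\]
For $l\le|W|$, we have $l\le A\,N(x|l)^3$. For $|W|<l\le l_B$, we have $N(x|l)\ge(\log B)^{0.9}\ge l^{1/4}$. Thus $x|l$ is rich whenever $A^4\le l\le l_B$.

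Let $l_0\ge A^8$. By Proposition~\ref{CancelProp} and~\eqref{DomEq}, the remaining tuples that cancel at some level in $[l_0,l_B]$ have $\mu_B$-measure at most $\sum_{l\ge l_0}(Cl)^ne^{-K(l)}$. We take $l_0$ large and discard these tuples too.

Now let $X'\ne X$, and let $l=\min_i\ord([x'_i]_q-[x_i]_q)\ge l_0$. If $l\le l_B$, then $F[X']\ne F[X]$ by Lemma~\ref{InjLem}. If $l>l_B$, then $\beta_{x_i|l}\in\Theta\,\beta_{x_i|l_B}$ for all $i$. The series $\tau_i$ in the proof of Lemma~\ref{InjLem} then have the form~\eqref{TauEq} at level $l_B$, and that proof again gives $F[X']\ne F[X]$.
\end{proof}

Let $\widetilde\cK\subset\Lambda^n$ be the preimage of $\cK$. It is compact, and $Y\mapsto G[Y]$ is continuous on it. Let $\Sigma$ be the set of all $\sigma$ with $F=G\circ\sigma_q$. Choose finitely many boxes $\bU$ whose union has measure greater than $1-\varepsilon$. Choose $l_0$, greater than the lengths of their words, so that the exceptional sets of Lemma~\ref{RatLem} have total $\mu_B$-measure less than $\varepsilon$ for large $B$.

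For a box $Z$ of depth $l_0$ contained in one of these boxes, consider
\[
\Bigl\{(X,Y)\in Z\times\Bigl(\widetilde\cK\setminus\bigcup_{\sigma\in\Sigma}\sigma Z\Bigr)\ :\ F[X]=G[Y]\Bigr\}.
\]
This set is compact, because each $\sigma Z$ is open. Its projection to $Z$ is compact, and it is null by part (i). It can therefore be covered by finitely many boxes of arbitrarily small total measure, so its $\mu_B$-measure tends to zero.

For large $B$ and for $X$ outside a set of $\mu_B$-measure $3\varepsilon$, every solution $Y\in\widetilde\cK$ thus has the form $\sigma X'$. Here $\sigma\in\Sigma$, and $X'$ lies in the same box of depth $l_0$ as $X$. Then $F[X']=G[Y]=F[X]$, so $X'=X$ by Lemma~\ref{RatLem}. If $Y$ consists of right rationals, each component of $\sigma$ has determinant $+1$. Theorem~\ref{MainThm} is proved.

\subsection{Proof of Theorems~\ref{RatThm} and~\ref{RealThm}}
Take $F=G=\crr$, the classical cross-ratio of $z_1,\ldots,z_4$. Every quadruple of finite points is regular.

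Suppose that $\crr\circ\sigma_q=\crr$. Then $\sigma_q$ permutes the six diagonals $z_i=z_j$, since these are the divisors on which $\crr$ equals $0$, $1$, or $\infty$. The four components of $\sigma$ in $\PGL(2,\Z)$ are therefore equal, and its permutation lies in $V_4$. Conversely, all such $\sigma$ preserve $\crr$. Any quadruple can be moved off $\infty$ by $\PSL(2,\Z)$, so Theorem~\ref{RealThm} follows from Theorem~\ref{MainThm}(i).

For Theorem~\ref{RatThm}, we may restrict $X$ to a compact set $\mathcal X$ of quadruples of finite real points, losing an arbitrarily small proportion. By Theorem~\ref{MainThm}(ii), it remains to prove the following.

\begin{lem}
There is a compact set $\cK$ of quadruples of finite real points with this property: if $X\in\mathcal X$ and $Y$ are rational and $\crr_q(Y)=\crr_q(X)$, then the $\PSL(2,\Z)$-orbit of $Y$ meets $\cK$.
\end{lem}

\begin{proof}
The preimage of $\mathcal X$ in $\Lambda^4$ is compact. Hence $\crr_q(X)$ stays away from $0,1,\infty$ in $\pP^1(\C((q)))$. Likewise, $\crr(X)$ stays away from these values in $\pP^1(\R)$.

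The three ends $y_1,y_2,y_3$ of the Farey tree determine a central vertex. Using $\PSL(2,\Z)$, move it to a fixed vertex. The three points then lie in its three different branches, which are disjoint compact subsets of $\Lambda$.

Consider a limit in $\Lambda^4$ of quadruples $Y$ normalized in this way. Its four points are distinct, since otherwise $\crr_q(Y)$ would tend to $0$, $1$, or $\infty$. No three of them have the same image in $\pP^1(\R)$. If two did, then $\crr(Y)=\crr(X)$ would tend to $0$, $1$, or $\infty$. The normalized quadruples therefore lie in a compact set of quadruples of distinct points of $\pP^1(\R)$. Cover this set by finitely many compact pieces, each of which can be moved off $\infty$ by an element of $\PSL(2,\Z)$.
\end{proof}

\subsection{Proof of Corollary~\ref{SumCor}}
Take $F=G=z_1+\cdots+z_n$, and complete a shorter sum by zeros. We may assume that $0<|x_i|\le A$ for a fixed integer $A$.

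The series $[y]_q$ has no pole at $q=0$ if $y\ge0$, and it begins with $-q^{\lfloor y\rfloor}$ if $y<0$. Leading polar terms cannot cancel, so $F[Y]=F[X]$ implies $y_j\ge-A$ for all $j$. At $q=1$, we also have $\sum y_j=\sum x_i$. Hence $Y$ stays in a compact set, and Theorem~\ref{MainThm}(ii) applies.

If $F=F\circ\sigma_q$, then each component of $\sigma_q$ is a translation. The stabilizer of $\infty$ in the $q$-deformed $\PSL(2,\Z)$ consists of the maps $z\mapsto q^kz+[k]_q$, and the only translation among them is the identity. Thus $\sigma$ is a permutation.

\section{Further questions}\label{QSec}

\subsection{The number of exceptions}
Our proof uses a density point and gives no rate in Theorem~\ref{RatThm}. Is the number of exceptional quadruples of height at most $B$ bounded by $O(B^{8-\delta})$ for some $\delta>0$? We also do not classify the exceptional quadruples; Section~\ref{ExSec} describes one source of them.

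\subsection{More unknowns}
Inequality~\eqref{VolEq} relies on $X$ and $Y$ having the same number of coordinates. Does Proposition~\ref{CopyProp} remain true when $G$ has more variables than $F$? The simplest case is to decide whether, for almost every $x$, the series $[x]_q$ can be a sum of two $q$-numbers, neither of which is equivalent to $x$.

\begin{thebibliography}{MGO2}

\bibitem[BBL]{BBL} A. Bapat, L. Becker, A. Licata, \emph{$q$-deformed rational numbers and the 2-Calabi--Yau category of type $A_2$}, Forum Math. Sigma 11 (2023), e47.

\bibitem[BGS]{BGS} K. Bara\'nski, Y. Gutman, A. \'Spiewak, \emph{Regularity of almost-surely injective projections in Euclidean spaces}, arXiv:2301.11918.

\bibitem[CP]{CP} D. Cooper, T. Pignataro, \emph{On the shape of Cantor sets}, J. Differential Geom. 28 (1988), 203--221.

\bibitem[Elz]{Elz} A. Elzenaar, \emph{Quasi-Fuchsian groups and complex realisations of $q$-deformed real numbers}, arXiv:2609.29831.

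\bibitem[Ess]{Ess} C.-G. Esseen, \emph{On the concentration function of a sum of independent random variables}, Z. Wahrscheinlichkeitstheorie verw. Gebiete 9 (1968), 290--308.

\bibitem[Eti]{Eti} P. Etingof, \emph{On $q$-real and $q$-complex numbers}, arXiv:2508.08440.

\bibitem[IK]{IK} M. Iosifescu, C. Kraaikamp, \emph{Metrical theory of continued fractions}, Kluwer, 2002.

\bibitem[Jou]{Jou} P. Jouteur, \emph{Symmetries of the $q$-deformed real projective line}, arXiv:2503.02122.

\bibitem[LMG]{LMG} L. Leclere, S. Morier-Genoud, \emph{$q$-deformations in the modular group and of the real quadratic irrational numbers}, Adv. in Appl. Math. 130 (2021), 102223.

\bibitem[MGO1]{MGO1} S. Morier-Genoud, V. Ovsienko, \emph{$q$-deformed rationals and $q$-continued fractions}, Forum Math. Sigma 8 (2020), e13.

\bibitem[MGO2]{MGO2} S. Morier-Genoud, V. Ovsienko, \emph{On $q$-deformed real numbers}, Exp. Math. 31 (2022), 652--660.

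\bibitem[Ovs]{Ovs} V. Ovsienko, \emph{The $q$-deformed cross-ratio: modular invariants and Coxeter friezes}, arXiv:2609.10999.

\bibitem[OU]{OU} V. Ovsienko, A. Ustinov, \emph{On $q$-deformed cubic equations: the quantum heptagon and nonagon}, arXiv:2408.13670.

\end{thebibliography}

\end{document}
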